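\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\ssa}{\mathsf{A}}
\newcommand{\ssd}{\mathsf{D}}
\newcommand{\sse}{\mathsf{E}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}

\title[The Voronoi conjecture, root lattices, and free directions]{On the Voronoi conjecture for subdivisions of root lattices and for parallelohedra with a free direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to the Voronoi conjecture, every parallelohedron is an affine image of the Voronoi polytope of a lattice. Garber proved this for parallelohedra with the combinatorics of a small perturbation of $\ssd_d^*$, $\sse_6^*$, $\sse_7^*$ or $\sse_8$, and conjectured the same for root lattices.

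We prove it for all root lattices, their duals, and all orthogonal sums of such lattices. The parallelohedron need not have the combinatorics of any Voronoi polytope: it is enough that its dual cells lie in Delone cells. We also prove, in every dimension, that a parallelohedron with a free direction satisfies the conjecture if its projection along that direction does. Finally, we reduce the conjecture for combinatorially Voronoi parallelohedra to a linear condition on rigid lattices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A parallelohedron is a convex polytope whose translates tile space. Voronoi \cite{Vor} conjectured that every parallelohedron is the Voronoi polytope of its lattice for a suitable inner product. This is known in dimensions up to five \cite{Del,Gar25}, for zonotopes \cite{Erd}, and under various restrictions on the face structure \cite{Vor,Zhi,Ord,GGM,DGM}.

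The conjecture is open even for \emph{combinatorially Voronoi} parallelohedra, whose tilings are isomorphic to lattice Voronoi tilings by an isomorphism that respects translations \cite{DGM}. Garber \cite{Gar21} settled the case where the corresponding Delone decomposition subdivides that of $\ssd_d^*$, $\sse_6^*$, $\sse_7^*$ or $\sse_8$. His proof for $\ssd_d^*$ follows the cycles of the Venkov graph through an arbitrary Delone subdivision. He conjectured that the result holds for the root lattices as well, where the subdivisions are much harder to control. Our method requires no information about the subdivision.

We need two notions to state the first result. A \emph{dual cell} of a parallelohedron $P$ is the set of centers of all tiles that contain a given point. We call $P$ \emph{subordinate} to a Euclidean lattice $\Lambda_0$ if some isomorphism from the lattice of $P$ to $\Lambda_0$ takes every dual cell into the vertex set of a Delone cell. A parallelohedron with the combinatorics of a Delone subdivision of $\Lambda_0$ is subordinate to $\Lambda_0$.

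\begin{thm}\label{thm:root}
Let $\Lambda_0$ be an orthogonal sum of lattices, each of which is similar to a root lattice, to the dual of a root lattice, or to a lattice whose two-dimensional Delone cells are all triangles. Then every parallelohedron subordinate to $\Lambda_0$ satisfies the Voronoi conjecture.
\end{thm}

This contains the main theorem of \cite{Gar21} and proves the conjecture made there. It also covers $\zz^d$ and the Leech lattice, and it drops the assumption that $P$ is combinatorially Voronoi. As a result, the Voronoi conjecture holds in a whole neighborhood of the Voronoi polytope of $\Lambda_0$; see Corollary \ref{cor:near}.

A segment $I$ gives a \emph{free direction} of $P$ if the Minkowski sum $P+I$ is a parallelohedron. The projection of $P$ along $I$ is then a parallelohedron too \cite{Ven59}.

\begin{thm}\label{thm:free}
Let $I$ give a free direction of a parallelohedron $P$. If the projection of $P$ along $I$ satisfies the Voronoi conjecture, then so does $P$.
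\end{thm}

So a counterexample of least dimension has no free direction. In particular, by \cite{Gar25}, the conjecture holds for all six-dimensional parallelohedra with a free direction. The closest earlier results are the following. Magazinov \cite{Mag} proved that $P+I$ satisfies the conjecture if $P$ does. Grishukhin and Danilov \cite{GD} treated the case where the layers of the tiling are in general position. Under the hypothesis of Theorem \ref{thm:free}, it is shown in \cite{Gar25} that $P+I$ is combinatorially Voronoi, which suffices in dimension five because of the computation in \cite{DGM}.

Both theorems are special cases of the next one. Roughly, a sublattice is a \emph{base} of $P$ if $P$ projects onto its Voronoi polytope (Definition \ref{def:base}); the zero sublattice is always a base. \emph{Firmness} is a pair of linear conditions on the Delone triangles of a lattice (Definition \ref{def:firm}).

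\begin{thm}\label{thm:main}
Let $P$ be a parallelohedron with lattice $\Lambda$, and let $K_0\subset K_1\subset\dots\subset K_m=\Lambda$ be sublattices, where $K_0$ is a base of $P$. Suppose that for $1\leq j\leq m$ the quotient $K_j/K_{j-1}$ is torsion-free and has an inner product such that
\begin{enumerate}
\item $K_j/K_{j-1}$ is firm, and
\item for every dual cell $D$, the image of $D\cap K_j$ in $K_j/K_{j-1}$ lies in a Delone cell.
\end{enumerate}
Then $P$ satisfies the Voronoi conjecture.
\end{thm}

A lattice is \emph{rigid} if its Delone decomposition determines its inner product up to scale.

\begin{cor}\label{cor:rigid}
If all rigid lattices of dimension at most $d$ are firm, then every parallelohedron subordinate to a $d$-dimensional lattice satisfies the Voronoi conjecture. In particular, so does every $d$-dimensional combinatorially Voronoi parallelohedron.
\end{cor}

We do not prove that all rigid lattices are firm, so the combinatorially Voronoi case remains open in general.

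Section \ref{sec:vor} collects the background. Section \ref{sec:cross} shows that the facet vectors of an irreducible lattice cannot be covered by two proper subgroups. Section \ref{sec:firm} proves that the summands in Theorem \ref{thm:root} are firm. Sections \ref{sec:overlay} and \ref{sec:proj} deal with overlays of two Voronoi tilings and with projections of parallelohedra. The main results are proved in Section \ref{sec:main}, and Section \ref{sec:conclusion} contains concluding remarks.

\section{Lattices, parallelohedra, and the Voronoi conjecture}\label{sec:vor}

We work in a real vector space $V$ of dimension $d$ with no preferred inner product. The span of a lattice $K$ is denoted by $K_\rr$. A \emph{ridge} is a face of codimension two.

By the Minkowski--Venkov theorem \cite{Min,Ven54,McM}, a convex polytope is a parallelohedron if and only if it is centrally symmetric, its facets are centrally symmetric, and its projection along each ridge is a parallelogram or a hexagon. We center a parallelohedron $P$ at the origin. Its face-to-face tiling consists of the tiles $P+\lambda$, where $\lambda$ runs over a lattice $\Lambda$. The dual cells are the sets
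$$D(x)=\{\lambda\in\Lambda : x\in P+\lambda\},\qquad x\in V.$$

Each facet has the form $F_b=P\cap(P+b)$ and has center $b/2$. The \emph{facet vectors} $b$ generate $\Lambda$. We write $n_b\in V^*$ for an outer normal of $F_b$. It is defined up to a positive factor, and $n\sim n'$ means that $n'$ is a positive multiple of $n$. The dual cell of a ridge contained in $F_b$ is a triangle $\{0,b,z\}$ or a parallelogram $\{0,b,z,z+b\}$.

The next two lemmas are classical.

\begin{lemma}\label{lem:triangle}
Suppose that $D(x)=\{\lambda,\lambda+a,\lambda+a+b\}$ has exactly three points. Then $a$, $b$, and $a+b$ are facet vectors, and their normals can be scaled so that $n_{a+b}=n_a+n_b$. With this scaling, $n_a(b)=n_b(a)<0$.
\end{lemma}

\begin{proof}
The point $x$ lies inside a ridge, and the three facets around this ridge give the relation. Taking $\lambda=0$, we have
$$n_a(x-a/2)=n_b(x-a-b/2)=(n_a+n_b)(x-(a+b)/2)=0.$$
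Subtracting the first two expressions from the third gives $n_a(b)=n_b(a)$. The center $(a+b)/2$ of $F_{a+b}$ lies in $P\setminus F_a$, so $n_a(b)<0$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $A$ be a symmetric bilinear form with $n_b\sim A(b,\cdot)$ for all facet vectors $b$. Then $A$ is positive definite, and $P$ is the Voronoi polytope of $\Lambda$ with respect to $A$.
\end{lemma}

\begin{proof}
The facet $F_b$ has centroid $b/2$, so the divergence theorem gives $\vol(P)\,x=\sum_b c_bA(b,x)\,b$ for all $x$, with constants $c_b>0$. Thus $A$ is inverse to a positive definite form. The polytope $P$ is defined by the inequalities $A(b,x)\leq A(b,b)/2$, so it contains the Voronoi polytope. The two have the same volume.
\end{proof}

Now let $\Lambda$ be a \emph{Euclidean lattice}, that is, a lattice with an inner product. Its facet vectors are those of its Voronoi polytope. A \emph{Delone cell}, of any dimension, is the convex hull of the lattice points on a sphere with no lattice points inside. We use the following standard facts; see \cite{Vor,Del,CS,Sch}.
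\begin{itemize}
\item The Delone edges are the translates of the segments $[0,b]$, where $b$ is a facet vector. A nonzero $b\in\Lambda$ is a facet vector if and only if
\begin{equation}\label{eq:facet}
w\cdot b<|w|^2\qquad\text{for all } w\in\Lambda\setminus\{0,b\}.
\end{equation}
\item If $0$ and $v$ lie in a Delone cell, then the smallest such cell is symmetric about $v/2$. Its vertices are the lattice points on the sphere with diameter $[0,v]$, and these correspond to the shortest vectors of $v+2\Lambda$.
\item Two-dimensional Delone cells are acute triangles or rectangles. A three-dimensional Delone cell without rectangular faces is a tetrahedron or a centrally symmetric octahedron.
\end{itemize}

\section{Facet vectors and subgroups}\label{sec:cross}

Let $\Lambda$ be a Euclidean lattice, and join two facet vectors if they are not orthogonal. The connected components of this graph generate mutually orthogonal sublattices, the \emph{components} of $\Lambda$. The lattice is their direct sum, and its Voronoi polytope is the product of theirs. We call $\Lambda$ \emph{irreducible} if it has one component.

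For two hyperplanes, the following lemma is Magazinov's theorem on crosses \cite{Mag}. We need it for arbitrary subgroups. Our proof is different, and uses the splitting of vectors into shorter ones as in \cite{Kne}.

\begin{lemma}\label{lem:cross}
If every facet vector lies in one of two subgroups $H_1,H_2\subset\Lambda$, then every component of $\Lambda$ lies in $H_1$ or in $H_2$.
\end{lemma}

\begin{proof}
Define the \emph{weight} of a finite family of vectors as the sum of their squared lengths. By \eqref{eq:facet}, a nonzero lattice vector $v$ that is not a facet vector is a sum of two shorter vectors of total weight at most $|v|^2$. By induction, $v$ is the sum of a family of facet vectors of weight at most $|v|^2$.

Suppose the lemma fails. Then there is a chain of facet vectors $r_0,\dots,r_m$ with $r_{i-1}\cdot r_i\neq0$, $r_0\notin H_2$, and $r_m\notin H_1$. Take one of least weight. Then $m\geq1$ and $r_1\in H_2$, and $r_0\cdot r_2=0$ if $m\geq2$. Changing a sign, we may assume that $r_0\cdot r_1>0$.

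Write $v=r_0-r_1$ as the sum of a family of facet vectors of weight at most $|v|^2$, which is less than $|r_0|^2+|r_1|^2$. Split the family into \emph{groups}, its connected components under non-orthogonality, and discard the groups with sum zero. The sum $w$ of a group satisfies
$$w\cdot r_0-w\cdot r_1=w\cdot v=|w|^2.$$
Since $r_0\cdot r_1\neq0$, we have $w\neq r_0,-r_1$. So \eqref{eq:facet} gives $w\cdot r_0<|w|^2$ and $-w\cdot r_1<|w|^2$, and therefore $w\cdot r_1<0<w\cdot r_0$. Thus every group contains a vector not orthogonal to $r_0$ and a vector not orthogonal to $r_1$.

Since $v\notin H_2$, some group $C_0$ contains a vector $p\notin H_2$. If $m=1$, then $v\notin H_1$, so some group $C_1$ contains a vector $q\notin H_1$. If $m\geq2$, then $v\cdot r_2\neq0$, so some group $C_1$ contains a vector $q$ with $q\cdot r_2\neq0$.

If $C_0=C_1$, replace $r_0,r_1$ by a path from $p$ to $q$ in this group. Otherwise, either $C_0$ has weight less than $|r_0|^2$ or $C_1$ has weight less than $|r_1|^2$. In the first case, replace $r_0$ by a path in $C_0$ from $p$ to a vector not orthogonal to $r_1$. In the second case, replace $r_1$ by a path in $C_1$ from a vector not orthogonal to $r_0$ to $q$. In every case we get a chain of smaller weight, a contradiction.
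\end{proof}

We deduce an analogue of Tutte's path theorem for matroids \cite{Tut}.

\begin{lemma}\label{lem:path}
Let $\Lambda$ be irreducible, and let $\alpha$ be a homomorphism from $\Lambda$ to an abelian group. Let $g$ be an even function on the facet vectors $b$ with $\alpha(b)\neq0$. Suppose that for each Delone triangle, $g$ takes the same value on all those sides where it is defined. Then $g$ is constant.
\end{lemma}

\begin{proof}
Let $t$ be a value of $g$. For a facet vector $b$, put $\alpha_1(b)=\alpha(b)$ if $g(b)$ is defined and equals $t$, and put $\alpha_1(b)=0$ otherwise. The sum of $\alpha_1$ around every Delone triangle or rectangle is zero. The $2$-skeleton of the Delone decomposition is simply connected, so $\alpha_1$ extends to a nonzero homomorphism on $\Lambda$. Every facet vector lies in the kernel of $\alpha_1$ or of $\alpha-\alpha_1$. Lemma \ref{lem:cross} gives $\alpha=\alpha_1$.
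\end{proof}

\section{Firm lattices}\label{sec:firm}

The \emph{red Venkov graph} of a Euclidean lattice has the pairs $\pm b$ of facet vectors as its vertices. Two pairs are adjacent if they are sides of a Delone triangle. This triangle is unique up to translation and sign, because $a+b$ and $a-b$ cannot both be facet vectors.

The three sides of a Delone triangle form a \emph{half-belt cycle}. Three linearly independent vectors $a,b,c$ form a \emph{corner cycle} if all four two-dimensional faces of $\conv\{0,a,b,c\}$ are Delone triangles. This tetrahedron itself need not be a Delone cell.

\begin{defin}\label{def:firm}
A Euclidean lattice is \emph{firm} if
\begin{itemize}
\item[(F1)] half-belt cycles and corner cycles span the real cycle space of its red Venkov graph;
\item[(F2)] every alternating bilinear form that vanishes on the plane of each Delone triangle is zero.
\end{itemize}
\end{defin}

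Condition (F1) is a variant of the homological conditions of \cite{GGM,DGM}. A firm lattice is irreducible: each Delone triangle is parallel to one component, so (F2) fails if there are two components.

\subsection{Lattices without rectangles}

The proof of the next lemma follows Zhitomirski \cite{Zhi}.

\begin{lemma}\label{lem:norect}
A lattice whose two-dimensional Delone cells are all triangles is firm.
\end{lemma}

\begin{proof}
The boundary of any lattice parallelogram is homotopic to a loop in the Delone $1$-skeleton. So its bivector is a combination of bivectors of two-dimensional Delone cells, and (F2) follows. Condition (F1) is clear in dimensions one and two, so let the dimension be at least three.

A cycle of the graph lifts to a path of adjacent facets of the Voronoi polytope, from $F_b$ to $F_b$ or $F_{-b}$. Adding a half-belt cycle if necessary, we may assume that the path is closed. The boundary of the polytope is simply connected, so the path is a combination of loops around faces of codimension three. Such a face is dual to a tetrahedron or an octahedron. A tetrahedron gives a corner cycle.

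An octahedron with vertices $0$, $a$, $b$, $o-a$, $o-b$, $o$ gives the cycle $a$, $b$, $o-a$, $o-b$. Put $c=a+b-o$. Each two-dimensional face of $\conv\{0,a,b,c\}$ has the same sides as a face of the octahedron, so it is a Delone triangle. Our cycle is the sum of the corner cycles $(a,b,c)$ and $(o-a,o-b,c)$ and the half-belt cycles $(b,o-a,c)$ and $(o-b,a,c)$.
\end{proof}

For example, the Leech lattice is firm. A Delone rectangle would give a class of $\Lambda/2\Lambda$ with exactly four shortest vectors, whereas the nonzero classes have $2$ or $48$ \cite[Ch.~10]{CS}.

\subsection{Root lattices and their duals}

\begin{lemma}\label{lem:root}
The lattices $\ssa_n$ $(n\geq1)$, $\ssd_n$ $(n\geq4)$, $\sse_6$, $\sse_7$, $\sse_8$, and their duals are firm.
\end{lemma}

\begin{proof}
The facet vectors of a root lattice are its roots, of squared length $2$ \cite{CS91}. Suppose that a Delone rectangle has sides $a$ and $b$. By Lemma \ref{lem:cross}, some root $z$ is orthogonal to neither. Changing the signs of $a$ and $b$ only translates the rectangle, so we may assume that $z\cdot a=z\cdot b=1$. Then $z$ is a fifth lattice point on the sphere with diameter $[0,a+b]$, which is impossible. So Lemma \ref{lem:norect} applies.

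For the duals we use the descriptions in \cite{CS91} and \cite[Sects.~5--7]{Gar21}. The Delone cells of $\ssa_n^*$ are simplices. In a full-dimensional Delone cell of $\sse_6^*$ or $\sse_7^*$, any two vertices are adjacent, except for opposite vertices in the case of $\sse_7^*$. So these lattices have no Delone rectangles. The lattices $\ssd_4^*$ and $\sse_8^*$ are similar to root lattices.

There remains $\ssd_n^*$ with $n\geq5$. Its facet vectors are the $\pm e_i$ and the vectors $t\in\{\pm\frac12\}^n$. Its Delone triangles are those with sides $t$, $t'$, $e_j$, where $t$ and $t'$ differ only in the $j$th coordinate. For such $t,t'$ and any $i$, the cycle $(e_i,t,t')$ is a half-belt cycle if $i=j$. If $i\neq j$, it is a corner cycle, once the signs are chosen so that $t_i=t'_i=\frac12$. These cycles span the cycle space, because the vectors $t$ form a connected subgraph and each $e_i$ is adjacent to all of them. Finally, $t\wedge e_i-t'\wedge e_i=\pm e_j\wedge e_i$, which gives (F2).
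\end{proof}

\section{The overlay of two Voronoi tilings}\label{sec:overlay}

Let $K$ be a Euclidean lattice with Voronoi polytope $P_K$ and components $K^{(1)},\dots,K^{(r)}$. We write $y^{(i)}$ for the orthogonal projection of $y$ to the span of $K^{(i)}$. Let $X$ be the union of the facets of the Voronoi tiling.

Fix $v\in K_\rr$, and overlay the tiling with its translate by $v$. The \emph{cells} of the overlay are the full-dimensional intersections $(P_K+\lambda)\cap(P_K+\mu)$ with $\lambda\in K$ and $\mu\in v+K$. The \emph{type} of a cell is $b=\mu-\lambda$. Faces of codimension one are called \emph{walls}.

Each wall is orthogonal to a facet vector $k$, the \emph{vector} of the wall. When we cross the wall in the direction of $k$, either one of $\lambda,\mu$ increases by $k$, or both do. We call the wall \emph{simple} in the first case and \emph{double} in the second. Simple walls with vectors in $K^{(i)}$ exist if and only if $v^{(i)}\notin K^{(i)}$.

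\begin{lemma}\label{lem:overlay}
Suppose that a vector $\nu_b\in K_\rr$ is given for each type $b$, and that the affine functions
$$h_{\lambda,\mu}(y)=\nu_{\mu-\lambda}\cdot\Big(y-\frac{\lambda+\mu}{2}\Big)$$
of adjacent cells agree on their common wall. Then there are constants $g_1,\dots,g_r$ such that $\nu_b=\sum_i g_i\,b^{(i)}$ for all types $b$.
\end{lemma}

\begin{proof}
At a simple wall between cells of types $b$ and $b'$, we have $\nu_{b'}-\nu_b=g\,(b'-b)$ for a number $g$ that depends only on $\{b,b'\}$. Let $k$ be the vector of the wall. Substituting the equation of the wall into the difference of the two affine functions gives
\begin{equation}\label{eq:wall}
\nu_b\cdot k=g\;b\cdot k.
\end{equation}
At a double wall we similarly get $\nu_b\cdot k=b\cdot k=0$.

It is enough to show that $g$ has a single value $g_i$ on the simple walls with vectors in $K^{(i)}$; if there are no such walls, $g_i$ is arbitrary. Indeed, $\nu_b-\sum_i g_ib^{(i)}$ is then independent of $b$. By \eqref{eq:wall} and its analogue for double walls, it is orthogonal to every facet vector, so it is zero.

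Fix a number $t$.

\smallskip
\emph{Step 1. There is a $K$-valued function $\beta$ on the cells that changes in the same way as the type across simple walls with $g=t$, and does not change across other walls.}

We must check that these changes sum to zero around each face of codimension two. Both $b$ and $\nu_b$ return to their initial values around the face. The vectors of the walls through it lie in a plane $\Pi$. By \eqref{eq:facet} they are facet vectors of the planar lattice $K\cap\Pi$, so they have at most three directions. Each direction gives at most two walls.

If there are two directions, the changes of $b$ and $\nu_b$ in each direction sum to zero separately. So each direction has either no simple walls, or two with opposite changes and equal $g$.

If there are three directions, the vectors are $\pm k_1,\pm k_2,\pm k_3$, where $k_1+k_2+k_3=0$ and no two are orthogonal. We claim that $g$ is constant on the simple walls around the face. The points $\lambda$ and $\mu$ run around Delone cells $D$ of $K$ and $D'$ of $v+K$. Neither cell is a rectangle, and at least one is a triangle.
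\begin{itemize}
\item If the other cell is a point or an edge, there is exactly one simple wall in each direction. The values of $g$ satisfy $\sum_j g(k_j)k_j=0$, so they are equal.
\item If $D'$ is a translate of $D$, all the walls are double.
\item Otherwise $D'=w-D$ for some $w$, and there are six simple walls. Opposite cells are labelled $(\lambda,\mu)$ and $(w-\mu,w-\lambda)$, so they have the same type. Opposite walls therefore contribute equally, and again $\sum_j g(k_j)k_j=0$.
\end{itemize}

\smallskip
\emph{Step 2. The function $\beta$ is $K$-periodic.}

Regard $\beta$ as a function of a generic point $y$. For $\kappa\in K$, the difference $M(\kappa)=\beta(y+\kappa)-\beta(y)$ does not depend on $y$. The reflection $y\mapsto v-y$ preserves the overlay and the types of the cells, so $\beta(v-y)-\beta(y)$ is constant too. Hence $M(\kappa)=M(-\kappa)=-M(\kappa)$, and $M=0$.

\smallskip
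\emph{Step 3. The walls across which $\lambda+\beta$ changes form a translate $X+w_1$, and those across which $\mu-\beta$ changes form a translate $X+w_2$.}

When we cross a wall in the direction of its vector $k$, the function $\lambda+\beta$ changes by $0$ or $k$. So it is the gradient of a convex piecewise affine function $\Phi$. By Step 2,
$$\Phi(y+\kappa)=\Phi(y)+\kappa\cdot y+a(\kappa),\qquad\kappa\in K,$$
for some constants $a(\kappa)$. Applying this twice shows that $a(\kappa)-|\kappa|^2/2$ is linear in $\kappa$. The gradient takes values in one coset of $K$, so all affine pieces of $\Phi$ arise from a single one by this rule. Therefore, up to an affine summand,
$$\Phi(y)=\max_{\kappa\in K}\big(\kappa\cdot(y-w_1)-|\kappa|^2/2\big)$$
for some $w_1$. The corner locus of this function is $X+w_1$. The same argument applies to $\mu-\beta$. We may take $w_1,w_2\in P_K$.

\smallskip
\emph{Step 4. Every facet vector $k$ is orthogonal to $w_1$ or to $w_2$.}

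The sum of $\lambda+\beta$ and $\mu-\beta$ changes across every wall. So the center $k/2$ of the facet $F=P_K\cap(P_K+k)$ lies in a parallel facet of $X+w_j$ for some $j$. That is, $k/2\in F+w$ with $w=w_j+\kappa$ and $\kappa\in K$.

Then $w\cdot k=0$, and the symmetries of $F$ and $P_K$ give $w\pm k/2\in P_K$. Thus $w\in P_K\cap(P_K+\kappa)$, so $w$ maximizes $\kappa\cdot y$ over $P_K$. This forces $\kappa\cdot k=0$, and hence $w_j\cdot k=0$.

\smallskip
By Lemma \ref{lem:cross}, each $K^{(i)}$ is orthogonal to $w_1$ or to $w_2$. Consider only the walls with vectors in $K^{(i)}$. In the first case $\lambda+\beta$ changes across exactly the same walls as $\lambda$, so no simple wall has $g=t$. In the second case $\mu-\beta$ changes across exactly the same walls as $\lambda$, so every simple wall has $g=t$. Since $t$ was arbitrary, the lemma follows.
\end{proof}

\section{Projections of parallelohedra}\label{sec:proj}

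Let $P$ be an arbitrary parallelohedron with lattice $\Lambda$.

\begin{defin}\label{def:base}
A sublattice $K\subset\Lambda$ is a \emph{base} of $P$ if there are an inner product on $K_\rr$ and a complement $L$ of $K_\rr$ in $V$ such that
\begin{itemize}
\item the projection of $P$ to $K_\rr$ along $L$ is the Voronoi polytope $P_K$ of $K$, and
\item every facet vector of $P_K$ is a facet vector of $P$.
\end{itemize}

A sublattice $K=\Lambda\cap K_\rr$ is \emph{extremal} if it has the following property. Whenever a convex combination of points of a dual cell lies in $K_\rr$, all the points with positive coefficients lie in $K$.
\end{defin}

Thus $P$ satisfies the Voronoi conjecture if and only if $\Lambda$ is a base. We shall use two topological lemmas to find faces of the tiling.

\begin{lemma}\label{lem:nerve}
Let $\pi\colon V\to W$ be a linear map, and let $E$ be an affine subspace that $\pi$ maps bijectively onto $W$. Then every point of $W$ lies in the relative interior of $\conv\pi(D(x))$ for some $x\in E$.
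\end{lemma}

\begin{proof}
The tiling cuts $E$ into a polytopal complex, and $D(x)$ is constant on each relatively open face. Send the barycenter of each face to the centroid of the corresponding set $\pi(D(x))$, and extend linearly over the barycentric subdivision. The resulting map $E\to W$ is at bounded distance from $\pi$, so it is surjective by Brouwer's theorem. An open simplex of the subdivision is mapped into the relative interior of $\conv\pi(D(x))$, where $x$ is the barycenter of the smallest face in its flag.
\end{proof}

\begin{lemma}\label{lem:borsuk}
Let $\Sigma$ be a centrally symmetric polytope of dimension greater than $m$. Suppose that its boundary is covered by finitely many closed subsets $G_j$ with labels $w_j\in\rr^m$, and that the central symmetry permutes the subsets and negates the labels. Then $0\in\conv\{w_j: x\in G_j\}$ for some $x\in\partial\Sigma$.
\end{lemma}

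\begin{proof}
Choose $\varepsilon>0$ such that any of the subsets that come within $\varepsilon$ of one point of $\partial\Sigma$ have a common point. The odd map $x\mapsto\sum_j\max\{0,\varepsilon-\dist(x,G_j)\}\,w_j$ has a zero by the Borsuk--Ulam theorem.
\end{proof}

The next lemma is related to Venkov's theorem on projections \cite{Ven59}, but does not assume that $P$ has positive width.

\begin{lemma}\label{lem:base}
Let $K\neq0$ be an extremal sublattice generated by facet vectors of $P$. Let $A\colon K_\rr\to V^*$ be a linear map such that $n_b\sim Ab$ for all facet vectors $b\in K$, and $(Ax)(x')=(Ax')(x)$ for all $x,x'\in K_\rr$. Then $K$ is a base.
\end{lemma}

\begin{proof}
Put $m=d-\dim K_\rr$, and call $F_b$ a \emph{$K$-facet} if $b\in K$. We claim that every linear subspace $E$ of dimension greater than $m$ contains a point of $\partial P$ that lies on $K$-facets only. Otherwise the other facets $F_b$ cover the boundary of $P\cap E$. Label them by the images of the vectors $b$ in $V/K_\rr$. Lemma \ref{lem:borsuk} then contradicts extremality.

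Let $L$ be the common kernel of the functionals in $A(K_\rr)$. Then $\dim L\geq m$, and $L$ meets no $K$-facet, so $\dim L=m$. Let $\psi\colon V\to V/L$ be the projection, and let $P'\subset V/L$ be the polytope defined by the inequalities of the $K$-facets. For $y\in\partial P'$, apply the claim to $\psi^{-1}(\rr y)$. By central symmetry, $y=\psi(x)$ for a point $x\in P$ that lies on $K$-facets only. Near $x$, the polytope $P$ coincides with $\psi^{-1}(P')$.

It follows that $\psi(P)=P'$, that the facets of $P'$ are the images of the $K$-facets, and that every ridge of $P'$ is the image of a ridge of $P$ parallel to $L$. So $P'$ inherits the Minkowski--Venkov conditions. It is a parallelohedron whose facet vectors are the $\psi(b)$ for facet vectors $b\in K$, and its lattice is $\psi(K)$. In particular, $\psi$ maps $K_\rr$ isomorphically onto $V/L$. Lemma \ref{lem:criterion}, applied to $P'$, completes the proof.
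\end{proof}

\section{Proof of the main results}\label{sec:main}

Theorem \ref{thm:main} will follow by repeating one step.

\begin{lemma}\label{lem:step}
Let $K$ be a base of $P$, and let $K'\supset K$ be an extremal sublattice such that $\bar\Lambda=K'/K$ is torsion-free and nonzero. Suppose that $\bar\Lambda$ has a firm inner product, and that the image of $D\cap K'$ lies in a Delone cell of $\bar\Lambda$ for every dual cell $D$. Then $K'$ is a base.
\end{lemma}

\begin{proof}
Write $x=x_K+x_L$ according to $V=K_\rr\oplus L$, and let $\bar x$ be the image of $x$ in $V/K_\rr$. For $y\in K_\rr$, define $y^\flat\in V^*$ by $y^\flat(x)=y\cdot x_K$.

For a facet vector $k$ of $P_K$ we have $n_k\sim k^\flat$. A facet of $P$ parallel to $L$ projects onto a facet of $P_K$, so it is one of these $F_k$. For any other facet $F_b$ we have $n_b|_L\neq0$. Its projection is then full-dimensional, so $P_K\cap(P_K+b_K)$ has interior points, and $b\notin K$.

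\smallskip
\emph{Step 1. Lifting edges and triangles.} Let $\sigma$ be a Delone edge or triangle of $\bar\Lambda$, and let $y\in K_\rr$. We claim that some $x\in y+L$ satisfies
\begin{equation}\label{eq:lift}
D(x)=\{\lambda\in K' : \bar\lambda\text{ is a vertex of }\sigma,\ \ y\in P_K+\lambda_K\}.
\end{equation}

Apply Lemma \ref{lem:nerve} to $E=y+L$ and a relative interior point of $\sigma$. Extremality gives $D(x)\subset K'$. The image of $D(x)$ lies in a Delone cell, which must have $\sigma$ as a face. So this image is exactly the vertex set of $\sigma$. Since $P$ projects onto $P_K$, we get the inclusion $\subset$ in \eqref{eq:lift}.

For the reverse inclusion, note that if $x'\in P$ and $x'_K\in P_K\cap(P_K+k)$ for a facet vector $k$ of $P_K$, then $x'\in F_k\subset P+k$. Any two tiles of a Voronoi tiling that contain $y$ are connected through facets containing $y$. This proves the claim.

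For generic $y$, the set \eqref{eq:lift} has exactly one point over each vertex of $\sigma$. So if $\bar b$ is a facet vector of $\bar\Lambda$, the facet vectors of $P$ over $\bar b$ are exactly those $b$ for which $P_K\cap(P_K+b_K)$ has interior points. We call them the \emph{lifts} of $\bar b$. It follows that $K'$ is generated by facet vectors.

\smallskip
\emph{Step 2. The lifts of one facet vector.} Fix $\bar b$. The vectors $b_K$ of its lifts are the types of an overlay as in Section \ref{sec:overlay}. Take $y$ in the relative interior of a wall, and take $x$ as in \eqref{eq:lift} for $\sigma=[0,\bar b]$.

If the wall is simple and separates the types of lifts $b$ and $b'$, then $D(x)$ has three points. By Lemma \ref{lem:triangle}, we can scale the normals so that
\begin{equation}\label{eq:jump}
n_{b'}=n_b+g\,(b'-b)^\flat,\qquad g>0.
\end{equation}
So the normals of all lifts of $\bar b$ can be scaled to have the same restriction $\bar n_{\bar b}\in L^*$. This restriction is nonzero and is defined up to a positive factor. Define $\nu_b\in K_\rr$ by $n_b(x')=\nu_b\cdot x'_K+\bar n_{\bar b}(x'_L)$.

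For a wall of either kind, $x$ lies on the facet $\lambda+F_b$ for each of the two adjacent cells $(\lambda,\lambda+b_K)$. Therefore
$$\nu_b\cdot(y-\lambda-b_K/2)=-\bar n_{\bar b}(x_L-b_L/2).$$
The right side is the same for both cells, because all lifts have the same $b_L$. Lemma \ref{lem:overlay} now gives
\begin{equation}\label{eq:nu}
\nu_b=\sum_i g_i(\bar b)\,b_K^{(i)}\qquad\text{for all lifts $b$ of $\bar b$.}
\end{equation}

Let $\alpha_i(\bar x)$ be the class of $x_K^{(i)}$ modulo $K^{(i)}$, for $x\in K'$. This is a homomorphism on $\bar\Lambda$. If $\alpha_i(\bar b)\neq0$, then $g_i(\bar b)$ is determined by $\bar n_{\bar b}$, and it is positive by \eqref{eq:jump}. If $\alpha_i(\bar b)=0$, then $b_K^{(i)}=0$ for all lifts.

\smallskip
\emph{Step 3. Scaling in the quotient.} Choose the $\bar n_{\bar b}$ so that $\bar n_{-\bar b}=-\bar n_{\bar b}$. Fix a generic $y$ inside $P_K$, and consider the section $S=P\cap(y+L)$. By Step 1, $S$ is full-dimensional in $y+L$, and the facet vectors $\bar b$ give distinct facets of $S$ with outer normals $\bar n_{\bar b}$. If $\{0,\bar a,\bar b\}$ is a Delone triangle, the two corresponding facets intersect. Hence $\bar n_{\bar a}$ and $\bar n_{\bar b}$ are linearly independent, and no facet normal of $S$ lies in the open cone that they span.

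By Lemma \ref{lem:triangle}, a Delone triangle with sides $\bar a+\bar b+\bar c=0$ gives a relation
$$s_{\bar a}\bar n_{\bar a}+s_{\bar b}\bar n_{\bar b}+s_{\bar c}\bar n_{\bar c}=0$$
with positive coefficients, unique up to a factor. As in \cite{GGM}, assign $\log(s_{\bar b}/s_{\bar a})$ to the edge from $\pm\bar a$ to $\pm\bar b$ of the red Venkov graph. The sum over a half-belt cycle is zero.

Let $\bar a,\bar b,\bar c$ now form a corner cycle. The three normals are linearly independent. Otherwise one of them, or its negative, would lie in the open cone spanned by the other two. Rescale them so that
$$\bar n_{\bar a-\bar b}\sim\bar n_{\bar a}-\bar n_{\bar b},\qquad \bar n_{\bar b-\bar c}\sim\bar n_{\bar b}-\bar n_{\bar c},\qquad \bar n_{\bar c-\bar a}\sim\bar n_{\bar c}-t\,\bar n_{\bar a}.$$
The sum over the cycle is $\pm\log t$. The fourth face of the tetrahedron makes these three functionals dependent, so $t=1$.

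By (F1), we can therefore scale the $\bar n_{\bar b}$ so that they sum to zero around every Delone triangle. They also sum to zero around rectangles. Hence $\bar n_{\bar b}=\bar A\bar b$ for a linear map $\bar A\colon\bar\Lambda_\rr\to L^*$. We keep this scaling from now on. By the uniqueness of the relations, $n_a+n_b+n_c=0$ for every triangle of lifts given by \eqref{eq:lift} with $y$ generic.

\smallskip
\emph{Step 4. The numbers $g_i(\bar b)$ do not depend on $\bar b$.} Fix $i$ and a Delone triangle of $\bar\Lambda$. For generic $y$, take the three points of \eqref{eq:lift}, and let $p_0(y),p_1(y),p_2(y)$ be their projections to the span of $K^{(i)}$. These are the points nearest to $y^{(i)}$ in three cosets of $K^{(i)}$. Let $g_{01},g_{12},g_{20}$ be the values of $g_i$ on the sides, chosen arbitrarily where $\alpha_i$ vanishes. By \eqref{eq:nu} and Step 3,
$$g_{01}(p_1-p_0)+g_{12}(p_2-p_1)+g_{20}(p_0-p_2)=0.$$

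If exactly two of the cosets coincide, say $p_0=p_2\neq p_1$, this gives $g_{01}=g_{12}$. Suppose that the cosets are distinct, and rewrite the relation as $\sum_j t_jp_j(y)=0$, where $\sum_j t_j=0$. The Voronoi tilings of the three cosets are distinct. So there is a wall across which one or two of the $p_j$ change, by the same vector, while the others do not. Hence some $t_j$ is zero. Since the $p_j$ are distinct, all $t_j$ are then zero, and $g_{01}=g_{12}=g_{20}$.

The lattice $\bar\Lambda$ is irreducible, so Lemma \ref{lem:path} shows that $g_i(\bar b)$ is a positive constant $g_i$ on the facet vectors with $\alpha_i(\bar b)\neq0$. If there are no such vectors, put $g_i=1$.

\smallskip
\emph{Step 5. A symmetric form.} Define $A\colon K'_\rr\to V^*$ by
$$(Ax)(x')=\sum_i g_i\,x_K^{(i)}\cdot {x'_K}^{(i)}+(\bar A\bar x)(x'_L).$$
Then $n_k\sim Ak$ for the facet vectors in $K$, and $n_b=Ab$ for all lifts. For $x,x'\in K'_\rr$, the difference $(Ax)(x')-(Ax')(x)$ depends only on $\bar x$ and $\bar x'$. By Lemma \ref{lem:triangle}, this alternating form vanishes on the plane of every Delone triangle of $\bar\Lambda$. By (F2) it is zero, so $A$ is symmetric on $K'_\rr$.

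\smallskip
\emph{Step 6. The remaining facets.} We show by induction on $|\bar v|$ that $n_v\sim Av$ for every facet vector $v\in K'$. We may assume that $\bar v$ is neither zero nor a facet vector of $\bar\Lambda$. Since $0$ and $v$ lie in a dual cell, there is a smallest Delone cell $C$ containing $0$ and $\bar v$. It has diameter $[0,\bar v]$ and dimension at least two.

The polytope $\Sigma=F_v\cap(v/2+L)$ is symmetric about $v/2$ and has dimension $\dim L-1$. Its boundary is covered by ridges contained in $F_v$. Label a ridge with dual cell $\{0,v,z\}$ or $\{0,v,z,z+v\}$ by the class of $\bar z$ in $(V/K_\rr)/\lin C$. This space has dimension at most $\dim L-2$, and the symmetry $x\mapsto v-x$ negates the labels.

Lemma \ref{lem:borsuk} gives a point $x\in\partial\Sigma$ and a convex combination of such points $z\in D(x)$ whose image lies in $\lin C$. By extremality, the points with positive coefficients lie in $K'$. Their images lie in a Delone cell that contains $0$ and $\bar v$, and so has $C$ as a face. Therefore these images lie in $C$. Fix one such $z$ and its ridge.

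The point $x_K=v_K/2$ is the center of $P_K\cap(P_K+v_K)$, so it is an interior point of both polytopes. Hence $z\notin K$ and $z-v\notin K$. Thus $\bar z$ is a vertex of $C$ other than $0$ and $\bar v$, and
$$\bar z\cdot\bar v=|\bar z|^2>0,\qquad |\bar z|<|\bar v|,\qquad |\bar v-\bar z|<|\bar v|.$$
In particular, $0,\bar v,\bar z,\bar z+\bar v$ do not lie on a sphere. So the dual cell of the ridge is the triangle $\{0,v,z\}$.

By induction and Lemma \ref{lem:triangle}, we have $n_v\sim sAz+s'A(v-z)$, where $s,s'>0$ and
$$s\,(Az)(v-z)=s'\,\big(A(v-z)\big)(z)\neq0.$$
The symmetry of $A$ gives $s=s'$, so $n_v\sim Av$.

\smallskip
All hypotheses of Lemma \ref{lem:base} now hold for $K'$, so $K'$ is a base.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lattice $K_m=\Lambda$ is extremal. Suppose that $K_j$ is extremal, and that a convex combination of points of a dual cell, with positive coefficients, lies in the span of $K_{j-1}$. The points then lie in $K_j$. Their images in $K_j/K_{j-1}$ are vertices of a Delone cell, and their convex combination is $0$. The only lattice points in a Delone cell are its vertices, so all these images are $0$.

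Thus every $K_j$ is extremal. By Lemma \ref{lem:step}, the lattices $K_1,\dots,K_m$ are bases in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root}]
By Lemmas \ref{lem:norect} and \ref{lem:root}, we can write $\Lambda_0$ as an orthogonal sum of firm lattices $\Lambda_1,\dots,\Lambda_m$. Its Delone cells are products of Delone cells of the summands. Apply Theorem \ref{thm:main} with $K_0=0$ and $K_j=\Lambda_1\oplus\dots\oplus\Lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $I=[-e/2,e/2]$ and $R=P+I$, and let $\Lambda_R$ be the lattice of $R$. Let $K$ be generated by the facet vectors of the facets of $R$ parallel to $e$. Every line parallel to $e$ that meets $R$ does so in a segment of positive length. In this situation Venkov's theorem (\cite{Ven59}; see also \cite[Sect.~2]{Mag}) states that $V=K_\rr\oplus\rr e$, and that the projections of the tiles $R+k$, $k\in K$, form a face-to-face tiling of $K_\rr$. Each facet of the projection is the image of a facet of $R$. The projections of $R$ and $P$ coincide, so $K$ is a base of $R$.

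The tiling is layered, as in \cite[Sect.~3]{Mag}. Indeed, adjacent tiles of $R+K$ share the whole facet lying over their common facet in $K_\rr$. So their union is the region between the graphs of two continuous functions $h_-<h_+$ on $K_\rr$. The translates of this region are linearly ordered in the direction of $e$, and each meets only its two neighbors. Hence $\Lambda_R/K\cong\zz$, and every dual cell lies in two consecutive layers. Since $\zz$ is firm, Theorem \ref{thm:main} shows that $R$ is the Voronoi polytope of $\Lambda_R$ for some inner product $A$.

Let $\ell\in V^*$ vanish on $K$ and equal $1$ on the next layer in the direction of $e$. The facet vectors in $K$ are $A$-orthogonal to $e$, so $A(e,\cdot)=c\,\ell$ for some $c$. Put $Tx=x-\ell(x)e$.

Let $b$ be a facet vector of $P$ with normal $n$, and let $\epsilon\in\{0,\pm1\}$ be the sign of $n(e)$. The facet of $R$ with normal $n$ has facet vector $b'=b+\epsilon e$, and $\ell(b')=\epsilon$. So $b=Tb'$. The vectors $b$ span $V$, so $T$ is invertible. The form $B(x,x')=A(T^{-1}x,x')$ satisfies $n\sim B(b,\cdot)$, and it is symmetric because
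$$B(Tx,Tx')=A(x,x')-c\,\ell(x)\ell(x').$$
Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
We use Voronoi's theory of $L$-types \cite{Vor,Sch}. The inner products on $\Lambda$ with a given Delone decomposition form a relatively open cone. Its closure is a rational polyhedral cone of positive semidefinite forms. A form on an extreme ray has a kernel spanned by a primitive sublattice $K$, and it makes $\Lambda/K$ a rigid lattice. Moreover, every cell of the given decomposition projects into a Delone cell of $\Lambda/K$.

Give $K$ the original inner product. The section of an empty sphere by $K_\rr$ is an empty sphere, so the points of $K$ in a Delone cell of $\Lambda$ lie in a Delone cell of $K$. Repeating the construction with $K$, we obtain a chain that ends at $0$, has rigid quotients, and satisfies condition (2) of Theorem \ref{thm:main}. By assumption, the quotients are firm.
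\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Neighborhoods of Voronoi polytopes}

Since subordination makes no assumption on the combinatorial type, Theorem \ref{thm:root} excludes all counterexamples near the corresponding Voronoi polytopes.

\begin{cor}\label{cor:near}
Let $\Lambda_0$ be as in Theorem \ref{thm:root}, and let $P_0$ be its Voronoi polytope. There is $\varepsilon>0$ such that every parallelohedron $P\subset(1+\varepsilon)P_0$ with lattice $\Lambda_0$ satisfies the Voronoi conjecture.
\end{cor}

\begin{proof}
Up to translation, there are finitely many sets $D\subset\Lambda_0$ for which the polytopes $2P_0+\lambda$, $\lambda\in D$, have a common point. If $D$ lies in no Delone cell, the polytopes $P_0+\lambda$ have no common point. For small $\varepsilon$ the same is true of the polytopes $(1+\varepsilon)P_0+\lambda$. So $P$ is subordinate to $\Lambda_0$.
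\end{proof}

\subsection{Rigid lattices}

The natural goal beyond Theorem \ref{thm:root} is the same statement for every lattice $\Lambda_0$. By Corollary \ref{cor:rigid}, it would follow if every rigid lattice were firm. We have neither a proof of this nor an example of an irreducible lattice that is not firm.

For a given lattice, (F1) and (F2) are two rank computations. The only rigid lattices of dimension at most four are $\zz$ and $\ssd_4$, and both are firm. There are seven rigid lattices in dimension five and many more in dimension six \cite{DV}; we have not run the computations for them. Any rigid lattice found to be firm can be used as a further quotient in Theorem \ref{thm:main}, in every dimension and with no examination of its subdivisions.

\begin{thebibliography}{99}

\bibitem{CS91} J.~H.~Conway, N.~J.~A.~Sloane, The cell structures of certain lattices, in: \emph{Miscellanea Mathematica}, Springer, 1991, 71--107.

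\bibitem{CS} J.~H.~Conway, N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{Del} B.~N.~Delaunay, Sur la partition r\'eguli\`ere de l'espace \`a 4 dimensions, \emph{Izv. Akad. Nauk SSSR} (1929), 79--110, 147--164.

\bibitem{DV} M.~Dutour, F.~Vallentin, Some six-dimensional rigid forms, arXiv:math/0401191.

\bibitem{DGM} M.~Dutour Sikiri\'c, A.~Garber, A.~Magazinov, On the Voronoi conjecture for combinatorially Voronoi parallelohedra in dimension five, arXiv:1812.02964.

\bibitem{Erd} R.~Erdahl, Zonotopes, dicings, and Voronoi's conjecture on parallelohedra, \emph{European J. Combin.} 20 (1999), 527--549.

\bibitem{Gar21} A.~Garber, On combinatorics of Voronoi polytopes for perturbations of the dual root lattices, arXiv:2104.07895.

\bibitem{Gar25} A.~Garber, Voronoi conjecture for five-dimensional parallelohedra, \emph{Invent. Math.} (2025), 587--631; arXiv:1906.05193. See also A.~Garber, A.~Magazinov, \emph{Russian Math. Surveys} 77 (2022), 174--176.

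\bibitem{GGM} A.~Garber, A.~Gavrilyuk, A.~Magazinov, The Voronoi conjecture for parallelohedra with simply connected $\delta$-surface, arXiv:1212.1019.

\bibitem{GD} V.~P.~Grishukhin, V.~I.~Danilov, Lifting of parallelohedra, \emph{Sb. Math.} 210 (2019), 1434--1455.

\bibitem{Kne} M.~Kneser, Zur Theorie der Kristallgitter, \emph{Math. Ann.} 127 (1954), 105--106.

\bibitem{Mag} A.~Magazinov, Voronoi's conjecture for extensions of Voronoi parallelohedra, arXiv:1308.6225.

\bibitem{McM} P.~McMullen, Convex bodies which tile space by translation, \emph{Mathematika} 27 (1980), 113--121.

\bibitem{Min} H.~Minkowski, Allgemeine Lehrs\"atze \"uber die convexen Polyeder, \emph{G\"ott. Nachr.} (1897), 198--219.

\bibitem{Ord} A.~Ordine, Proof of the Voronoi conjecture for 3-irreducible parallelotopes, arXiv:1702.00510.

\bibitem{Sch} A.~Sch\"urmann, \emph{Computational geometry of positive definite quadratic forms}, Amer. Math. Soc., 2009.

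\bibitem{Tut} W.~T.~Tutte, A homotopy theorem for matroids, I, \emph{Trans. Amer. Math. Soc.} 88 (1958), 144--160.

\bibitem{Ven54} B.~A.~Venkov, On a class of Euclidean polyhedra, \emph{Vestnik Leningrad. Univ.} 9 (1954), 11--31.

\bibitem{Ven59} B.~A.~Venkov, On projection of parallelohedra, \emph{Mat. Sb.} 49(91) (1959), 207--224.

\bibitem{Vor} G.~Voronoi, Nouvelles applications des param\`etres continus \`a la th\'eorie des formes quadratiques. Deuxi\`eme m\'emoire, \emph{J. Reine Angew. Math.} 134 (1908), 198--287; 136 (1909), 67--181.

\bibitem{Zhi} O.~K.~Zhitomirski, Versch\"arfung eines Satzes von Woronoi, \emph{Zh. Leningr. Fiz.-Mat. Obshch.} 2 (1929), 131--151.

\end{thebibliography}

\end{document}
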